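\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Sharp bounds for minimum maximal matchings in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cames van Batenburg proved that a connected cubic graph of order $n$ has a maximal matching with at most $\frac5{12}n+\frac12$ edges. We determine the best leading constant for each value of the connectivity: it is $\frac25$ for $3$-connected graphs, $\frac9{22}$ for bridgeless graphs and for bipartite graphs, and $\frac7{17}$ in general. We also give sharp bounds for connected subcubic graphs of every edge density. This refutes one conjecture of Cames van Batenburg and proves another. The main tool is an inequality that holds for all degrees. It yields a sharp bound for $1$-tough graphs of maximum degree $\Delta$, and proves a conjecture of Baste, F\"urst, Henning, Mohr and Rautenbach for $(\Delta-1)$-edge-connected $\Delta$-regular graphs. That conjecture is false for connected $4$-regular graphs, where we show that the right constant is $\frac{18}{41}$.
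\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and simple. We write $|G|$, $e(G)$ and $\delta(G)$ for the order, the number of edges and the minimum degree of $G$. \emph{Cubic} means $3$-regular, and \emph{subcubic} means that no degree exceeds $3$. A graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to $F$. It is \emph{$D$-degenerate} if each non-empty subgraph has a vertex of degree at most $D$, and \emph{$1$-tough} if deleting a vertex set $T$ never leaves more than $\max\{1,|T|\}$ components. A matching is \emph{maximal} if the vertices it leaves uncovered are pairwise non-adjacent. The least size $\gamma(G)$ of a maximal matching is the \emph{edge domination number} of $G$.

Computing $\gamma$ is NP-hard already for subcubic graphs~\cite{YG}, which is one reason to look for general bounds. For connected cubic graphs of order $n$, Duckworth and Wormald~\cite{DW} obtained $\gamma\leq\frac9{20}n+O(1)$, and Zwo\'zniak~\cite{Z} obtained $\gamma\leq\frac49n+\frac13$. For arbitrary degree, Baste, F\"urst, Henning, Mohr and Rautenbach proposed the following.

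\begin{conjecture}[\cite{BFHMR}]\label{conj}
For $\Delta\geq3$, every connected $\Delta$-regular graph $G$ of order $n$ satisfies $\gamma(G)\leq\frac{2\Delta-1}{4\Delta}n+\frac12$.
\end{conjecture}

They proved a bound with leading constant $\frac12-\frac1{2(\Delta-1)(2\Delta-1)}$. Cames van Batenburg then settled the case $\Delta=3$.

\begin{theorem}[\cite{CvB}]\label{thm:old}
A connected subcubic graph $G$ with $n$ vertices and $m$ edges satisfies $\gamma(G)\leq\frac{4n-m}6$ if it is not cubic, and $\gamma(G)\leq\frac5{12}n+\frac12$ if it is cubic.
\end{theorem}

He asked for the best leading constant in the cubic case and conjectured that $\gamma(G)\leq\frac7{18}n+\frac23$. We find the constant for each value of the connectivity. It exceeds $\frac7{18}$ even for $3$-connected graphs.

\begin{theorem}\label{thm:cubic}
Let $G$ be a connected cubic graph of order $n$.
\begin{enumerate}
\item[(i)] If $G$ is $3$-connected, then $\gamma(G)\leq\lfloor\frac{2n+3}5\rfloor$.
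\item[(ii)] If $G$ is bridgeless, in particular if it is bipartite, then $\gamma(G)\leq\max\{\frac{9n}{22},\frac{2n+3}5\}$.
\item[(iii)] If $G$ is neither $K_4$ nor $K_{3,3}$, then $\gamma(G)\leq\frac{7n+2}{17}$.
\end{enumerate}
Each bound is attained by infinitely many graphs, and in {\rm(ii)} these can be taken bipartite.
\end{theorem}

Part (iii) is the densest case of a result that is sharp at every edge density.

\begin{theorem}\label{thm:subcubic}
Let $G$ be a connected subcubic graph with $n$ vertices and $m$ edges, other than $K_4$ and $K_{3,3}$. Then
\[
\gamma(G)\leq\min\Big\{\frac{n+m+2}5,\ \frac{10n-2m+2}{17}\Big\}.
\]
For every $\rho\in[1,\frac32]$, equality holds for a sequence of graphs with $n\to\infty$ and $m/n\to\rho$.
\end{theorem}

This proves a second conjecture from~\cite{CvB}.

\begin{corollary}\label{cor}
Every connected subcubic graph with $n$ vertices and $m$ edges, other than $K_4$ and $K_{3,3}$, has a maximal matching of size at most $\frac{4n-m}6$.
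\end{corollary}

The method also applies to larger degrees.

\begin{theorem}\label{thm:tough}
For $\Delta\geq3$, every $1$-tough graph $G$ of order $n$ and maximum degree at most $\Delta$ satisfies
\[
\gamma(G)\leq\frac{(\Delta-1)n+\Delta}{2\Delta-1}.
\]
Equality holds for $K_{\Delta,\Delta}$, and the leading constant is best possible.
\end{theorem}

\begin{theorem}\label{thm:regular}
\begin{enumerate}
\item[(i)] Conjecture~\ref{conj} holds for $(\Delta-1)$-edge-connected graphs.
\item[(ii)] Every connected $4$-regular graph $G$ of order $n$ satisfies $\gamma(G)\leq\max\{\frac{18n}{41},\frac{3n+4}7\}$, with equality for infinitely many $G$. Since $\frac{18}{41}>\frac7{16}$, Conjecture~\ref{conj} is false for $\Delta=4$.
\end{enumerate}
\end{theorem}

Call a connected graph $H$ \emph{critical} if $\gamma(H-v)<\gamma(H)$ for every vertex $v$. Any graph can be cut into critical components by deleting vertices, without changing $\gamma$. The results above come from the following bound on these components.

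\begin{theorem}\label{thm:main}
Let $D\geq1$, and let $H$ be a critical graph whose proper induced subgraphs are $D$-degenerate. Then
\[
(2D+1)\,\gamma(H)\leq D\,|H|+\delta(H).
\]
\end{theorem}

For a connected graph of maximum degree at most $\Delta$, the degeneracy condition holds with $D=\Delta-1$.

\medskip
\textbf{Tightness}

Each example consists of small pieces together with a set $T$ of further vertices, and we use the inequality $\gamma(G)\geq\gamma(G-T)$ from Lemma~\ref{lem:total}. To \emph{expand} an edge $xy$, delete it, add a new $K_{\Delta-1,\Delta}$, and join each vertex of its larger side to one of $x,y$, using both. By Lemma~\ref{lem:gadget}, this raises $\gamma$ by $\Delta-1$ as long as no degree exceeds $\Delta$.

\emph{Theorem~\ref{thm:cubic}(i).} Take a $4$-cycle and a $K_{2,3}$, and add two disjoint edges from adjacent vertices of the cycle to degree-$2$ vertices of the $K_{2,3}$. The resulting graph $P$ has nine vertices, and $\gamma(P)=4$ by Lemma~\ref{lem:gadget}. In a $3$-connected bipartite cubic graph with $s$ vertices on each side, substitute $P$ for every vertex of one side. This gives $n=10s$ and $\gamma\geq4s$. The graph is $3$-connected, because substituting $H-v$ for a vertex preserves $3$-connectivity whenever $H$ is cubic and $3$-connected. Indeed, $P=H-v$ where $H$ is the triangular prism with $K_{2,3}$ substituted for one vertex.

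\emph{Theorem~\ref{thm:cubic}(ii).} For $0\leq j\leq3$, obtain $Q_j$ from a cycle $x_0x_1x_2x_3$ by expanding $x_{i-1}x_i$ for $i=1,\dots,j$, with two new edges going to $x_i$ and one to $x_{i-1}$. Then $Q_j$ is bridgeless, $|Q_j|=4+5j$ and $\gamma(Q_j)=2+2j$. It has $4-j$ vertices of degree $2$, and all others have degree $3$. The graph $Q_2$ is bipartite, with one degree-$2$ vertex on each side. Inserting $Q_2$ into every edge of a connected bipartite cubic graph of order $s$ gives a bipartite cubic graph with $n=22s$ and $\gamma\geq9s$.

\emph{Theorems~\ref{thm:cubic}(iii) and~\ref{thm:subcubic}.} Take vertices $t_1,\dots,t_s$ and link each consecutive pair through a copy of $Q_0$, $Q_1$ or $Q_2$. Attach $s+2$ further graphs $Q_j$, by one edge each, so that every $t_i$ has degree $3$. If $h$ expansions are used in total, where $0\leq h\leq5s+4$, then
\[
n=9s+4+5h,\qquad m=11s+4+8h,\qquad \gamma\geq4s+2+2h=\tfrac{10n-2m+2}{17}.
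\]
For $h=5s+4$ the graph is cubic. Taking instead $h=0$ and replacing $p\leq 2s+1$ of the $4$-cycles by $K_2$ gives $\gamma\geq4s+2-p=\frac{n+m+2}5$. The first family covers the densities in $[\frac{11}9,\frac32]$, and the second those in $[1,\frac{11}9]$.

\emph{Theorem~\ref{thm:tough}.} Arrange $s$ copies of $K_{\Delta-1,\Delta-1}$ and $s$ further vertices alternately in a ring, entering and leaving each copy on opposite sides. This graph is Hamiltonian, hence $1$-tough, with $n=(2\Delta-1)s$ and $\gamma\geq(\Delta-1)s$.

\emph{Theorem~\ref{thm:regular}(ii).} With $\Delta=4$, expand two disjoint edges of $K_{3,3}$, sending two new edges to each end. This piece has $20$ vertices and $\gamma=9$. Two of its vertices have degree $3$ and the others have degree $4$. Inserting it into every edge of a connected $4$-regular graph of order $s$ gives $n=41s$ and $\gamma\geq18s$, which violates Conjecture~\ref{conj} for $s\geq9$.

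\medskip
\textbf{Some remarks on the method and its limits}

We use the relation between maximal matchings and total matchings found by Yannakakis and Gavril~\cite{YG}. Our decomposition into critical graphs is modelled on the Gallai--Edmonds theory of maximum matchings~\cite{LP}. Vertices whose deletion lowers $\gamma$ also appear in the kernelization work of Hols and Kratsch~\cite{HK}. The basic step of leaving a low-degree vertex uncovered and matching its neighbours is taken from~\cite{BFHMR,CvB}. Reductions that add back an edge are used throughout~\cite{CvB}, and our pieces generalise the copies of $K_{\Delta,\Delta}$ minus an edge considered in both papers. The new point is that criticality forces a Hall condition, which controls all cut sets at once.

Unlike the proof in~\cite{CvB}, ours does not give a polynomial-time algorithm. We also do not determine the best constant for connected $\Delta$-regular graphs with $\Delta\geq5$, or for cyclically $4$-edge-connected cubic graphs.

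\section{Technical lemmas that take care of cut sets}

Let $f(H):=|H|-2\gamma(H)$ be the number of vertices left uncovered by a minimum maximal matching. We use Sumner's theorem~\cite{Sumner}: the connected graphs with $f=0$ are the graphs $K_{2t}$ and $K_{t,t}$.

A \emph{marked graph} is a graph $H$ with a set $B$ of marked vertices. Induced subgraphs inherit the marks, and ordinary graphs have $B=\emptyset$. A \emph{packing} of $H$ is a collection of pairwise disjoint edges and unmarked vertices in which the vertices, called its \emph{singles}, are pairwise non-adjacent. Let $a(H)$ be the largest size of a packing. This parameter is additive over components, and for every vertex set $X$,
\begin{equation}\label{eq:delete}
a(H-X)\leq a(H)\leq a(H-X)+|X|.
\end{equation}
The packings of an unmarked graph are its total matchings.

\begin{lemma}[see \cite{YG}]\label{lem:total}
If $H$ is unmarked, then $a(H)=|H|-\gamma(H)$. Hence $\gamma(H-X)\leq\gamma(H)$ for every vertex set $X$.
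\end{lemma}
\begin{proof}
A minimum maximal matching and its uncovered vertices form a packing of size $|H|-\gamma(H)$. Conversely, let a packing have edge set $M$ and set of singles $I$, and extend $M$ to a maximal matching. Each added edge has an end outside $I$, so at most $|H|-2|M|-|I|$ edges are added. Thus $\gamma(H)\leq|H|-|M|-|I|$. The last statement follows from~\eqref{eq:delete}.
\end{proof}

A connected marked graph $H$ is \emph{critical} if $a(H-v)=a(H)$ for every vertex $v$. By Lemma~\ref{lem:total}, this agrees with the earlier definition when $B=\emptyset$.

Given any marked graph $H$, delete one at a time vertices whose deletion lowers $a$, until no such vertex is left. Let $T$ be the set of deleted vertices and $\cC$ the family of components of $H-T$. We call $(T,\cC)$ a \emph{reduction} of $H$. All members of $\cC$ are critical, and
\begin{equation}\label{eq:red}
a(H)=|T|+\sum_{C\in\cC}a(C).
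\end{equation}
For unmarked $H$ this says that
\begin{equation}\label{eq:red2}
\gamma(H)=\sum_{C\in\cC}\gamma(C)\qquad\text{and}\qquad f(H)=|T|+\sum_{C\in\cC}f(C).
\end{equation}

\begin{lemma}\label{lem:hall}
Let $H$ be a critical marked graph, $X$ a non-empty vertex set, and $\cC$ a non-empty family of critical components of $H-X$. Then the members of $\cC$ together have more than $|\cC|$ neighbours in $X$.
\end{lemma}
\begin{proof}
Take a minimal family $\cC$ for which this fails, and let $Y\subseteq X$ be its set of neighbours. As $H$ is connected, $Y\neq\emptyset$. Every non-empty proper subfamily has more neighbours than members. Hence $|Y|=|\cC|$, and by Hall's theorem there is a matching $M$ from $Y$ into distinct members of $\cC$.

These members are critical components of $H-Y$, so some maximum packing of $H-Y$ avoids the ends of $M$. Adding $M$ gives $a(H)\geq a(H-Y)+|Y|$. By~\eqref{eq:delete}, $a(H-y)<a(H)$ for $y\in Y$, a contradiction.
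\end{proof}

The next lemma says that a copy of $K_{\Delta-1,\Delta}$ behaves like an edge. Here $F+xy$ means $F$ if the edge $xy$ is already present.

\begin{lemma}\label{lem:gadget}
Let $G$ have maximum degree $\Delta\geq 3$ and an induced subgraph $K\cong K_{\Delta-1,\Delta}$ with larger side $Z$. Let $x,y$ be distinct vertices of $F:=G-K$, each with a neighbour in $Z$. Then
\[
\gamma(G)\leq\gamma(F+xy)+\Delta-1.
\]
Equality holds if $Z$ has no other neighbours in $F$, and either $xy\in E(F)$ or every vertex of $Z$ has a neighbour in $F$.
\end{lemma}
\begin{proof}
Only the vertices of $Z$ can have neighbours outside $K$, at most one each. Let $M$ be a maximal matching of $F+xy$. If $xy\in M$, replace it by edges from $x$ and $y$ to $Z$ and by $\Delta-2$ edges of $K$ covering the rest of $Z$. Otherwise $M$ covers $x$, say, and we add $\Delta-1$ edges of $K$ that miss only a neighbour of $x$. Both constructions give maximal matchings of $G$ of size $|M|+\Delta-1$.

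Now assume the extra conditions. Let $M$ be a maximal matching of $G$, and put $M_F=M\cap E(F)$. One side of $K$ is fully covered, so $|M\setminus M_F|\geq\Delta-1$. If equality holds, then $M\setminus M_F$ lies in $K$ and misses a vertex of $Z$. Then $M_F$ is maximal in $F$ and covers $x$ or $y$, so it is maximal in $F+xy$. Otherwise $|M\setminus M_F|\geq\Delta$. Every edge of $F$ disjoint from $M_F$ contains $x$ or $y$, so adding at most one edge makes $M_F$ maximal in $F+xy$.
\end{proof}

\section{Proof of the main theorem}

Fix $D\geq1$. For a marked graph $H$ with marked set $B$, define
\[
\varphi(H):=(D+1)|H|-(2D+1)\,a(H)-|B|.
\]
If $B=\emptyset$, then $\varphi(H)=(2D+1)\gamma(H)-D|H|$. So Theorem~\ref{thm:main} is contained in the following lemma.

\begin{lemma}\label{lem:main}
Let $H$ be a critical marked graph whose proper induced subgraphs are $D$-degenerate. Then $\varphi(H)\leq D$ if $B\neq\emptyset$, and $\varphi(H)\leq\delta(H)$ if $B=\emptyset$.
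\end{lemma}
\begin{proof}
We use induction on $|H|$. Let $H'$ be a proper induced subgraph of $H$ with an arbitrary marked set $B'$. Let $(T,\cC)$ be a reduction of $H'$, and put $\sigma=|\cC|-|T|$. Each $C\in\cC$ has $\delta(C)\leq D$, so $\varphi(C)\leq D$ by induction. By~\eqref{eq:red},
\begin{equation}\label{eq:sigma}
\varphi(H')=\sum_{C\in\cC}\varphi(C)-D|T|-|T\cap B'|\leq D\sigma.
\end{equation}

\textbf{Case 1: there is a marked vertex $v$.}

If $|H|=1$, then $a(H)=0$ and $\varphi(H)=D$. Otherwise choose a neighbour $w$ of $v$ and let $H'=H-\{v,w\}$, with the inherited marks. Since $a(H)\geq a(H')+1$, we have
\[
\varphi(H)\leq\varphi(H')+2(D+1)-(2D+1)-1=\varphi(H').
\]
Lemma~\ref{lem:hall} with $X=T\cup\{v,w\}$ gives $\sigma\leq1$. Hence $\varphi(H)\leq D$ by~\eqref{eq:sigma}.

\textbf{Case 2: no vertex is marked.}

Let $u$ have minimum degree, and let $H'$ be $H-u$ with marked set $N(u)$. Put $g=a(H)-a(H')$. The single $u$ can be added to any packing of $H'$, so $g\geq1$. We claim that also $g\geq\sigma$. Given this, \eqref{eq:sigma} yields
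\begin{equation}\label{eq:case2}
\varphi(H)=\varphi(H')+D+1+\delta(H)-(2D+1)g\leq\delta(H)-(D+1)(g-1)\leq\delta(H).
\end{equation}

To prove the claim, call $C\in\cC$ \emph{rigid} if erasing its marks does not increase $a(C)$. A rigid component stays critical when its marks are erased, since erasing marks cannot decrease $a(C-c)$ for any vertex $c$. We may therefore apply Lemma~\ref{lem:hall} to $H$ with $X=T\cup\{u\}$. It shows that every family of rigid components has at least as many neighbours in $T$ as it has members.

Consider the bipartite graph between $\cC$ and $T$ that records adjacency. By Hall's theorem it has a matching covering all rigid components. Augment this to a maximum matching $\mu$, which still covers them. The family $\cC_0$ of components missed by $\mu$ has at least $\sigma$ members, and none is rigid. Let $\cC_1\supseteq\cC_0$ consist of the components reachable from $\cC_0$ by $\mu$-alternating paths, and let $T_1$ be the set of their neighbours in $T$. As $\mu$ is maximum, it matches $T_1$ onto $\cC_1\setminus\cC_0$.

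The members of $\cC_1$ are components of $H'-T_1$. We form a packing of $H$ from the following parts:
\begin{itemize}
\item for each $C\in\cC_1\setminus\cC_0$, an edge from its partner in $T_1$ to some $c\in C$, and a packing of $C-c$ of size $a(C)$;
\item for each $C\in\cC_0$, a packing of size $a(C)+1$ that ignores the marks;
\item a maximum packing of each other component of $H'-T_1$.
\end{itemize}
Its size is $a(H'-T_1)+|T_1|+|\cC_0|$, which is at least $a(H')+\sigma$ by~\eqref{eq:delete}. Thus $g\geq\sigma$.
\end{proof}

For the small cases in Section~\ref{sec:small} we need some information about equality.

\begin{lemma}\label{lem:equality}
Let $D\geq2$. Let $H$ be an unmarked critical $K_{D,D+1}$-free graph with $\varphi(H)=\delta(H)$, whose proper induced subgraphs are $D$-degenerate. Suppose that every unmarked critical proper induced subgraph with $\varphi=D$ is a $K_{D,D}$.

Let $u$ have minimum degree. Then there is a set $T$ of non-neighbours of $u$ such that $H-u-T$ consists of the neighbours of $u$, as isolated vertices, and of $j:=|T|+1-\delta(H)$ copies of $K_{D,D}$. Moreover, $a(H)=|T|+Dj+1$.
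\end{lemma}
\begin{proof}
We first show that a proper induced subgraph $J$, marked on a non-empty set so that it is critical with $\varphi(J)=D$, has only one vertex. Take a smallest counterexample $J$ and apply Case~1 above to it. Equality holds throughout. Thus $w$ is unmarked, $|\cC|=|T|+1$, every $C\in\cC$ has $\varphi(C)=D$, and $a(J)=|T|+1+\sum_{C\in\cC}a(C)$. In particular, each $C\in\cC$ is a marked vertex or an unmarked $K_{D,D}$.

By Lemma~\ref{lem:hall} and Hall's theorem, $T\cup\{v\}$ can be matched into distinct members of $\cC$. In each $K_{D,D}$, add $D-1$ edges and one single, taken from the side that this matching does not touch. Since $H$ is $K_{D,D+1}$-free, the single can be chosen non-adjacent to $w$. Adding the single $w$ gives a packing of size $a(J)+1$, a contradiction.

Now apply Case~2 to $H$. Equality in~\eqref{eq:case2} forces $g=\sigma=1$, $T\cap N(u)=\emptyset$ and $\varphi(C)=D$ for all $C\in\cC$. So each member of $\cC$ is a marked vertex or an unmarked $K_{D,D}$, and~\eqref{eq:red} gives the value of $a(H)$.
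\end{proof}

\begin{lemma}\label{lem:K23free}
Let $H\not\cong C_4$ be a critical $K_{2,3}$-free subcubic graph. Then $5\gamma(H)\leq2|H|+1$ if $H$ is not cubic, and $5\gamma(H)\leq2|H|+2$ if $H$ is cubic.
\end{lemma}
\begin{proof}
Take $D=2$ and a smallest counterexample $H$. Then $\varphi(H)=\delta(H)\in\{2,3\}$, and Lemma~\ref{lem:equality} applies.

If $H$ is cubic, then $j=|T|-2$, and counting the edges into $T$ gives $6+4(|T|-2)\leq3|T|$. So $|T|=2$, and $T\cup N(u)$ contains a $K_{2,3}$, a contradiction.

Hence $N(u)=\{v_1,v_2\}$, $j=|T|-1$ and $a(H)=3|T|-1$. Suppose that some $x\in T$ is not adjacent to $v_2$. By Lemma~\ref{lem:hall} and Hall's theorem, $T-x$ can be matched into distinct $4$-cycles among the $j$ components. In each of these cycles add an edge and a single not adjacent to $x$. Then add the edge $uv_1$ and the singles $v_2$ and $x$. This packing has size $3|T|$, which is impossible. By symmetry, every vertex of $T$ is adjacent to both $v_1$ and $v_2$. As $H$ is $K_{2,3}$-free, $|T|=1$ and $H\cong C_4$, a contradiction.
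\end{proof}

\section{From critical graphs to all graphs}

From now on all graphs are unmarked. In this section $G$ is connected, has order $n$ and maximum degree at most $\Delta$, and $(T,\cC)$ is a reduction of $G$. If $G$ is critical, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:crit}
(2\Delta-1)\gamma(G)\leq(\Delta-1)n+\Delta,\quad\text{that is,}\quad n\leq(2\Delta-1)f(G)+2\Delta.
\end{equation}
Unless $G$ is critical and $\Delta$-regular, every $C\in\cC$ has $\delta(C)\leq\Delta-1$, and so
\begin{equation}\label{eq:piece}
(2\Delta-1)\gamma(C)\leq(\Delta-1)(|C|+1),\quad\text{that is,}\quad|C|\leq(2\Delta-1)f(C)+2\Delta-2.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:tough} and~\ref{thm:cubic}(i)]
By~\eqref{eq:crit} we may assume that $T\neq\emptyset$. Then $|\cC|\leq|T|$ by toughness, and summing~\eqref{eq:piece} gives
\[
(2\Delta-1)\gamma(G)\leq(\Delta-1)(n-|T|+|\cC|)\leq(\Delta-1)n.
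\]
A $3$-connected cubic graph is $1$-tough, because each component left after deleting a non-empty set sends at least three edges to that set.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cubic}(ii) and~\ref{thm:regular}]
Here $G$ is $\Delta$-regular. For critical $G$ all three bounds follow from~\eqref{eq:crit}, so let $T\neq\emptyset$. Write $d(C)$ for the number of edges from $C$ to $T$, so that $\sum_{C\in\cC}d(C)\leq\Delta|T|$. If $\lambda\geq\Delta+1$ and
\begin{equation}\label{eq:lambda}
|C|\leq\lambda f(C)+\frac{\lambda-1}{\Delta}\,d(C)\qquad\text{for all }C\in\cC,
\end{equation}
then summing and using~\eqref{eq:red2} gives $n\leq\lambda f(G)$, that is, $\gamma(G)\leq\frac{\lambda-1}{2\lambda}n$. If $f(C)=0$, then $C$ is regular by Sumner's theorem. So each of its vertices has a neighbour in $T$, and~\eqref{eq:lambda} holds. It remains to check~\eqref{eq:lambda} when $f(C)\geq1$.

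For Theorem~\ref{thm:cubic}(ii), take $\lambda=\frac{11}2$. We know that $|C|\leq5f(C)+4$ and need $|C|\leq\frac{11}2f(C)+\frac32d(C)$. This is clear if $d(C)\geq3$. Otherwise $d(C)=2$, so $|C|$ and $f(C)$ are even. Then $f(C)\geq2$, which suffices.

For Theorem~\ref{thm:regular}(i), take $\lambda=2\Delta$. By~\eqref{eq:piece}, $|C|\leq2\Delta f(C)+2\Delta-3$. Since $d(C)\geq\Delta-1$, we have $\frac{2\Delta-1}\Delta d(C)>2\Delta-3$.

For Theorem~\ref{thm:regular}(ii), take $\lambda=\frac{41}5$. We know that $|C|\leq7f(C)+6$ and need $5|C|\leq41f(C)+9d(C)$. Now $d(C)$ is even and positive, so this holds if $d(C)\geq4$ or $f(C)\geq2$. If $d(C)=2$ and $f(C)=1$, then $|C|$ is odd and at most $13$, and we need $|C|\leq11$. Lemma~\ref{lem:13} below excludes $|C|=13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}, except for one case]
Let $m_T$ be the number of edges meeting $T$. Since $G$ is connected and subcubic, $|\cC|+|T|-1\leq m_T\leq3|T|$. In particular $|\cC|\leq2|T|+1$.

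Every $C\in\cC$ is connected with $1\leq\delta(C)\leq3$, so $e(C)\geq|C|+\delta(C)-2$. Theorem~\ref{thm:main} therefore gives $5\gamma(C)\leq|C|+e(C)+2$. Summing,
\[
5\gamma(G)\leq n-|T|+m-m_T+2|\cC|\leq n+m-2|T|+|\cC|+1\leq n+m+2.
\]

For the second bound, assume that $G$ is not a critical cubic graph. Then no $C\in\cC$ is cubic. Adding $12\gamma(C)\leq8|C|-2e(C)$, from Theorem~\ref{thm:old}, to $5\gamma(C)\leq2|C|+2$ and summing, we obtain
\begin{equation}\label{eq:17}
17\gamma(G)\leq10(n-|T|)-2(m-m_T)+2|\cC|\leq10n-2m+2.
\end{equation}
Critical cubic graphs are treated at the end of Section~\ref{sec:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:old} we may assume that the graph is cubic, and we must show that $f\geq n/6$. Sumner's theorem gives $f\geq2$, which settles $n\leq12$. Theorem~\ref{thm:subcubic} gives $f\geq\frac{3n-4}{17}$. This is at least $n/6$ for $n\geq24$. For $14\leq n\leq22$ it forces $f\geq4$, as $f$ is even.
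\end{proof}

\section{The remaining small cases}\label{sec:small}

This section is needed only for Theorem~\ref{thm:regular}(ii) and for cubic graphs of order at most $40$ in Theorem~\ref{thm:subcubic}.

\begin{lemma}\label{lem:13}
No critical graph $H$ of maximum degree at most $4$ has $13$ vertices, $25$ edges and $\gamma(H)=6$.
\end{lemma}
\begin{proof}
Suppose that $H$ is such a graph, and take $D=3$. Then $\varphi(H)=3$, so $\delta(H)=3$ by Lemma~\ref{lem:main}. Thus two vertices have degree $3$ and the others have degree $4$.

Assume first that $H$ is $K_{3,4}$-free. A proper induced subgraph $C$ with $\varphi(C)=3$ has order $7f(C)+6$. So it has order $6$ and $f(C)=0$, and if it is connected then it is $K_{3,3}$. Hence Lemma~\ref{lem:equality} applies. Counting vertices gives $|T|=3$ and $j=1$. But the three neighbours of $u$ and the $K_{3,3}$ send at least $9+6-1>12$ edges to $T$, a contradiction.

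So $H$ has a subgraph $K\cong K_{3,4}$, with larger side $Z$. Let $F=H-K$. By Sumner's theorem, the only graph with six vertices, at least nine edges, maximum degree at most $4$ and $f=0$ is $K_{3,3}$. If some $z\in Z$ has no neighbour in $F$, then $e(F)\geq10$. Matching $K-z$ shows that $\gamma(H)\leq\gamma(F)+3$, so $f(F)=0$, which is impossible.

Therefore each vertex of $Z$ has a neighbour in $F$, the subgraph $K$ is induced, and $e(F)=9$. These neighbours are not all equal, as $H$ is connected. For any two distinct ones $x,y$, Lemma~\ref{lem:gadget} gives $f(F+xy)=0$. So $F\cong K_{3,3}$ and $xy\in E(F)$. Each vertex of $F$ now has at most one neighbour in $Z$. Hence $Z$ has four pairwise adjacent neighbours in $K_{3,3}$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:withK23}
If a critical cubic graph $G\not\cong K_{3,3}$ of order $n$ contains $K_{2,3}$, then $17\gamma(G)\leq7n+2$.
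\end{lemma}
\begin{proof}
Let $K$ be a copy of $K_{2,3}$ with sides $\{s_1,s_2\}$ and $\{z_1,z_2,z_3\}$. Put $F=G-K$ and $m=e(G)$. By~\eqref{eq:17}, it suffices to find a connected non-cubic subcubic graph $F'$ with $n-5$ vertices, $m-8$ edges and $\gamma(G)\leq\gamma(F')+2$. If $z_1z_2$, say, is an edge, then $F'=F$ works, using the edges $z_1z_2$ and $s_1z_3$. So assume that each $z_i$ has a neighbour $x_i$ in $F$.

We claim that $F$ has at most two components. Otherwise $x_1,x_2,x_3$ lie in distinct components $F_1,F_2,F_3$. If $a(F_i-x_i)=a(F_i)$, then $x_iz_i$ extends some maximum packing of $G-z_i$, contrary to criticality. So
\[
a(G)=a(G-x_i)=a(F_i)-1+a(G-F_i).
\]
Thus $x_i$ is a single of every maximum packing of $F_i$, since otherwise we could combine maximum packings of $F_i$ and $G-F_i$. It follows that attaching $z_i$ to $F_i$ does not increase $a$, whence $a(G-s_1)\leq1+\sum_ia(F_i)$. But the singles $s_1,s_2$ show that $a(G)\geq2+\sum_ia(F_i)$. This contradiction proves the claim.

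If two of the $x_i$ are distinct and non-adjacent, we can now choose such a pair so that $F'=F+x_ix_j$ is connected, and apply Lemma~\ref{lem:gadget}. If the $x_i$ form a triangle, then $n=8$ and $\gamma(G)\leq3$. As $G\not\cong K_{3,3}$, the only case left is that, after relabelling, $x_1=x_2$ is adjacent to $x_3$.

Let $t$ be the third neighbour of $x_3$. Deleting $K$, $x_1$, $x_3$ and $t$ removes $8$ vertices and $13$ edges, and leaves at most two components, none cubic. The matching $\{s_1z_1,s_2z_2,x_3t\}$ meets all removed edges. So~\eqref{eq:17} gives
\[
17\gamma(G)\leq51+10(n-8)-2(m-13)+4=7n+1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:14}
Every critical $K_{2,3}$-free cubic graph $G$ of order $14$ has $\gamma(G)\leq5$.
\end{lemma}
\begin{proof}
Suppose that $\gamma(G)\geq6$. Then
\begin{equation}\label{eq:rest}
\gamma(G-V(M))\geq6-|M|\qquad\text{for every matching }M.
\end{equation}
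By Sumner's theorem, a connected induced subgraph with $f=0$ is $K_2$ or $C_4$. In either case exactly four edges leave it.

\textbf{Case 1: $G$ has a triangle $uv_1v_2$.}

Let $v_3$ be the third neighbour of $u$, and let $w$ be a neighbour of $v_3$ outside the triangle. Put $R=G-\{u,v_1,v_2,v_3,w\}$. At most five edges leave $R$, and $f(R)=1$ by~\eqref{eq:rest}. Let $(T,\cC)$ be a reduction of $R$.

Suppose that $T=\emptyset$. By Lemma~\ref{lem:K23free}, $R$ is not critical, so it has a component with $f=0$ as well as one with $f=1$. The latter then has at most one neighbour in $G$, contrary to Lemma~\ref{lem:hall}.

So $T=\{t\}$. The members of $\cC$ have $f=0$ and total order $8$, and at most $5+3$ edges leave them. Hence they are two $4$-cycles, and $v_3$ has a neighbour in one of them. As $G$ is $K_{2,3}$-free, $t$ has neighbours in both. Match $v_3$ and $t$ into different cycles and add $v_1v_2$. In each cycle add one more edge, so that its uncovered vertex is not adjacent to $w$. This is a maximal matching of size $5$, a contradiction.

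\textbf{Case 2: $G$ is triangle-free and has a $4$-cycle $c_1c_2c_3c_4$.}

The third neighbours $x_i$ of the $c_i$ are distinct; indices are taken modulo $4$. Let $X$ be the graph they induce, and let $Y$ be induced by the six remaining vertices. Put $k=e(X)$, so that $e(Y)=5+k$. Five vertices of $G$ span at most five edges, so $\delta(Y)\geq k$. Since $G$ is connected, $k\leq2$.

If $x_1x_3$ were an edge, then~\eqref{eq:rest} with $M=\{c_2x_2,c_4x_4,x_1x_3\}$ would give $f(Y)=0$, which is impossible with $e(Y)\geq6$. Likewise $x_2x_4$ is not an edge. Write $N_i$ for the set of neighbours of $x_i$ in $Y$. Replacing $x_1x_3$ in $M$ by two edges into $Y$, and using symmetry, we get
\begin{equation}\label{eq:star}
Y-\{y,y'\}\in\{2K_2,C_4\}\qquad\text{for all distinct }y\in N_i,\ y'\in N_{i+2}.
\end{equation}

\textbf{Case 2.1: $k\leq1$ for some $4$-cycle.}

We first show that $|N_i|=2$ implies $N_{i+2}\subseteq N_i$. Suppose that $N_i=\{y_1,y_2\}$ and $y'\in N_{i+2}\setminus N_i$, and let $A=Y-\{y_1,y_2,y'\}$. By~\eqref{eq:star}, adding either $y_1$ or $y_2$ to $A$ gives $2K_2$ or $C_4$, where the type is determined by $e(A)$. Two $4$-cycles would form a $K_{2,3}$. So $Y-y'$ consists of an edge and a disjoint path $y_1py_2$. As $e(Y)=5+k$, it follows that $k=0$ and that $y'$ has degree $2$ in $Y$.

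Now $N_{i+2}=\{y',y''\}$, and the same argument applies with $i$ and $i+2$ exchanged. Thus each vertex of $N_i\setminus N_{i+2}$ has degree $2$ in $Y$, so is adjacent to $y'$. Moreover, $y'$ and $y''$ have a common neighbour in $Y$. If $y''\notin N_i$, then $y_1$ and $y_2$ have the three common neighbours $x_i,p,y'$. If $y''=y_1$, say, then its only neighbour in $Y$ is $p$, and $py_2y'$ is a triangle. Both are impossible.

We may assume that $X$ has no edge other than possibly $x_1x_2$. Then $N_1\subseteq N_3$ and $N_2\subseteq N_4$, where $|N_3|=|N_4|=2$ and $|N_1|=|N_2|=2-k$. The set $N_3$ meets at most $2+k$ edges of $Y$, so $Y-N_3\cong C_4$ by~\eqref{eq:star}. A vertex of $N_2$ has degree at most $1$ in $Y$, so it lies in $N_3$. But then $N_3$ meets at most $k$ edges of $Y$, and $e(Y)\leq4+k$, a contradiction.

\textbf{Case 2.2: $k=2$ for every $4$-cycle.}

Each vertex of $Y$ has at most one neighbour in $X$. If $y\in N_i$ and $y'\in N_{i+2}$, then $Y-\{y,y'\}$ has at least three edges, so it is a $C_4$. Hence $y$ and $y'$ are adjacent, and the other neighbour of $y$ in $Y$ has no neighbour in $X$.

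Suppose that the edges of $X$ are $x_1x_2$ and $x_3x_4$, and write $N_i=\{y_i\}$. Then $y_1y_2$ is not an edge. The third neighbours $c_4,c_3,y_2,y_1$ of the cycle $c_1c_2x_2x_1$ therefore span only one edge, a contradiction.

So we may assume that the edges of $X$ are $x_1x_2$ and $x_2x_3$, with $N_1=\{y_1\}$ and $N_3=\{y_3\}$. The cycle $c_1c_2x_2x_1$ has third neighbours $c_4,c_3,x_3,y_1$. Applied to this cycle, the first paragraph of Case~2.2 shows that $x_4$ is adjacent to $y_3$. Then $y_3$ has two neighbours in $X$, a contradiction.

\textbf{Case 3: $G$ has girth at least $5$.}

Let $u$ have neighbours $v_1,v_2,v_3$, and let $W$ be the set of the six vertices at distance two from $u$. The four remaining vertices span at most three edges, so one of them, $z$, has two neighbours in $W$. Choose neighbours $w_i\in W$ of the $v_i$ so that two of $w_1,w_2,w_3$ are adjacent to $z$. Let $S$ be induced by $u$, the $v_i$ and the $w_i$, and put $R=G-S$. Then $e(R)=e(S)\geq6$, and $\gamma(R)\geq3$ by~\eqref{eq:rest}.

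If $z$ were isolated in $R$, then $R-z\cong3K_2$ would have too few edges. So $z$ has a unique neighbour $x$ in $R$. If $x$ has no other neighbour in $R$, then $R$ is the disjoint union of $K_2$ and $C_5$. Otherwise $R-\{z,x,y\}\cong2K_2$ for each other neighbour $y$ of $x$ in $R$. Two such neighbours would create a $4$-cycle. So $y$ is unique, and $R$ is a claw with centre $y$ and every edge subdivided once.

In both cases $e(S)=6$, so each $v_i$ and each $w_i$ has a neighbour in $R$. Let $p,q\in R$ be neighbours of $v_i$ and $w_i$ respectively. They are distinct and non-adjacent. Replacing $v_iw_i$ by $v_ip$ and $w_iq$ in the matching $\{v_1w_1,v_2w_2,v_3w_3\}$ shows that $\gamma(R-\{p,q\})\geq2$.

In the subdivided claw, $p$ and $q$ lie on different legs, and the edge from the centre to the third leg is a maximal matching of $R-\{p,q\}$. In the other case, choose $i,p,q$ so that one of $p,q$ lies in the $K_2$. Then $R-\{p,q\}$ consists of an isolated vertex and a path on four vertices, so again $\gamma(R-\{p,q\})=1$. This is a contradiction.
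\end{proof}

\textbf{Completing the proof of Theorem~\ref{thm:subcubic}}

Let $G$ be a critical cubic graph of order $n$, other than $K_4$ and $K_{3,3}$. Suppose that $17\gamma(G)>7n+2$, that is, $17f(G)<3n-4$. By Lemma~\ref{lem:withK23}, $G$ is $K_{2,3}$-free, so $n\leq5f(G)+4$ by Lemma~\ref{lem:K23free}. These inequalities give $f(G)<4$. As $f(G)$ is even and non-zero, $f(G)=2$, and hence $n=14$. This contradicts Lemma~\ref{lem:14}. Theorem~\ref{thm:subcubic} follows, and with it Theorem~\ref{thm:cubic}(iii). \qed

\end{document}
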